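\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,
  urlcolor=MidnightBlue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
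\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks[1]
\title[The classification of compact amalgamation bases]
{The classification of compact amalgamation bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that two compact Lie groups can be amalgamated over a common
closed subgroup inside a compact group if and only if they carry
bi-invariant Riemannian metrics that agree on that subgroup. We deduce
that a compact group is a compact amalgamation base if and only if it is a
Lie group whose adjoint representation is zero or irreducible over $\R$.
In particular, $\SU(n)$ is a compact amalgamation base for every $n$,
which answers a question of Bergman.
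\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Two compact groups that share a closed subgroup need not fit together
inside a third compact group. In 1987, G.~M. Bergman asked whether they
always do when the shared subgroup is $S^1$ or $\SU(n)$
\cite[Question~20]{Bergman}. A.~Thom \cite{Thom} recently proved this for
$S^1$, $\SU(2)$ and $\SO(3)$, leaving open the case of $\SU(n)$ with
$n\ge3$. We settle that case and determine all compact groups with this
property. We also determine exactly when a given pair of embeddings can be
amalgamated.

The proof rests on a construction of characters by induction on the rank.
High powers of a suitable class function have nonnegative Fourier
coefficients up to an exponentially small error. We remove the error with
the help of characters of centralizers, which the induction supplies.

All compact groups are Hausdorff, homomorphisms between them are
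continuous, and representations are unitary and finite-dimensional. Lie
groups may be disconnected. Given embeddings
$\iota_A:H\hookrightarrow A$ and $\iota_B:H\hookrightarrow B$ of compact
groups, a \emph{compact amalgam} consists of embeddings $j_A$ of $A$ and
$j_B$ of $B$ into one compact group, with $j_A\iota_A=j_B\iota_B$. If one
exists for all $\iota_A$ and $\iota_B$, we call $H$ a \emph{compact
amalgamation base}. By an \emph{invariant metric} on a compact Lie group
$G$ we mean a bi-invariant Riemannian metric, or equivalently an
$\Ad(G)$-invariant inner product on the Lie algebra $\fg$.

\medskip

We prove two theorems.

\begin{thmA}
For embeddings $\iota_A:H\hookrightarrow A$ and
$\iota_B:H\hookrightarrow B$ of compact Lie groups, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a compact amalgam.
\item There are invariant metrics on $A$ and $B$ that induce the same
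metric on $H$.
\item For some $d$ there are faithful representations $\pi:A\to\U(d)$ and
$\tau:B\to\U(d)$ with $\pi\iota_A=\tau\iota_B$.
\item The abstract group $A*_HB$ has an injective homomorphism into a
compact group that is continuous on $A$ and on $B$.
\end{enumerate}
Moreover, any two metrics as in \textup{(ii)} are induced by one invariant
metric on an amalgam that is a finite product of unitary groups.
\end{thmA}

Thus compact Lie groups with invariant metrics have the amalgamation
property. The metric condition is automatic when $H$ has only one
invariant metric up to scale, and this leads to the classification.

\begin{thmB}
A compact group $H$ is a compact amalgamation base if and only if it is a
Lie group and the adjoint representation of $H$ on the real Lie algebra
$\fh$ is zero or irreducible.
\end{thmB}

The connected compact amalgamation bases are therefore the trivial group,
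the circle, and the compact connected Lie groups with simple Lie algebra.
These include $\SU(n)$ for all $n$. Disconnected examples are
$\mathrm O(n)$, the product of $S^1$ with any finite group, and the
normalizer of a maximal torus in a compact simple Lie group.

Both theorems come from the following statement about partial
automorphisms. It is analogous to E.~Hrushovski's extension theorem for
finite graphs \cite{Hrushovski}. For finite groups it is classical, and
the regular representation proves it.

\begin{propC}
Let $G$ be a compact Lie group with an invariant metric, and let
$\phi_k:H_k\to H_k'$, $1\le k\le\ell$, be isomorphisms between closed
subgroups of $G$ whose differentials are isometries. Then $G$ embeds in a
finite product $K$ of unitary groups so that every $\phi_k$ is the
restriction of an inner automorphism of $K$, and the given metric is
induced by an invariant metric on $K$.
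\end{propC}

We outline the proof. One reduces to the case in which $G=\SU(m)$ and all
the subgroups lie in a maximal torus. Call a class function \emph{stable}
if it is invariant under the $\phi_k$. We need a stable character of a
faithful representation.

A unit vector $v$ in the Lie algebra of the torus has a finite orbit under
the $\phi_k$ and the Weyl group, because these maps preserve lengths and
integer lattices. The centralizers of the vectors in the orbit all contain
a copy of one central torus. After removing it, they pose a problem of the
same kind and of smaller rank. We multiply a solution of that problem by a
suitable determinant and sum over the orbit. For every large dominant
weight $\lambda$ whose direction is close to $v$, this gives a stable
virtual character of the form
\begin{equation}\label{eq:intro}
 \chi_\lambda+(\text{a character})
 -(\text{a character with shorter highest weights}).
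\end{equation}
The same sums, together with some commutative algebra, give a stable
finite linear combination $f$ of characters with a unique and
nondegenerate maximum at the identity. The negative Fourier coefficients
of $f^n$ are exponentially small in $n$. By adding multiples of the
elements \eqref{eq:intro}, we move them into a fixed finite set of
weights. On that set the coefficients of $f^n$ are positive and decay only
polynomially, so they absorb the error. The argument gives no explicit
bound on the dimension of $K$.

\medskip

The closest earlier work is \cite{Thom}. There a common circle character
is written down as an explicit product, and its positivity is deduced from
the theorem of D.~W. Catlin and J.~P. D'Angelo \cite{CD}. The groups
$\SU(2)$ and $\SO(3)$ are then reached by a reduction due to J.~S. Israel
\cite{Israel}. We take from \cite{Thom} the idea of raising a matched
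class function to a high power, but use neither the product formula nor
the Catlin--D'Angelo theorem. High powers also occur in Israel's work,
through the unimodality theorem of A.~M. Odlyzko and L.~B. Richmond
\cite{OR}. The plan of matching restricted characters is Bergman's, and it
was pursued for circles in $\SU(3)$ by M.~Joswig, M.~Kummer, A.~Thom and
C.~H. Yun \cite{JKTY}.

Bergman also reduced the problem to Lie groups and obtained obstructions
from bi-invariant metrics. For the contents of \cite{Bergman} and
\cite{Israel} we rely on the accounts in \cite{Thom,JKTY}. We prove the
necessity of the conditions in Theorems~A and~B for completeness and claim
no priority for it. The contribution of this paper is their sufficiency.
The equivalence of (i) and (iv) was proved for normal embeddings by
A.~Chirvasitu \cite{Chirvasitu}. Our proof of it is a unitary variant of
an argument of S.~Douba and K.~Tsouvalas \cite[Theorem~2.1]{DT}.

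\medskip

Section~\ref{sec:positivity} estimates the Fourier coefficients of high
powers. Section~\ref{sec:characters} contains the induction on the rank.
Proposition~C and Theorem~A are deduced in Section~\ref{sec:amalgams}, and
Theorem~B in Section~\ref{sec:bases}, which ends with a question.

\section{Approximate positivity of high powers}\label{sec:positivity}

\subsection{Admissible groups}\label{sec:admissible}

The induction leads to some disconnected groups. Call a compact Lie group
$G$ \emph{admissible} if $G=G^\circ Z(G)$, or equivalently if
$G=[G^\circ,G^\circ]Z(G)$. Choose a maximal torus $T^\circ$ of $G^\circ$.
Its centralizer in $G$ is the abelian group $T=T^\circ Z(G)$, which we
call the \emph{diagonal subgroup}. It meets every conjugacy class, and the
Weyl group $W$ of $G^\circ$ acts on it.

We write the character group $\Lambda$ of $T$ additively, and $e^\lambda$
for the function on $T$ given by $\lambda\in\Lambda$. Given a
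$W$-invariant inner product on $\ft$, we attach to $\lambda$ the vector in
$\ft$, again written $\lambda$, with
$e^\lambda(\exp X)=e^{\ii\ip{\lambda}{X}}$. This map $\Lambda\to\ft$ has
finite kernel and its image is a lattice. So only finitely many $\lambda$
have length $|\lambda|$ below a given bound. The \emph{weights} of
$x=\sum c_\mu e^\mu\in\C[\Lambda]$ are the $\mu$ with $c_\mu\ne0$, and we
put $|x|_1=\sum|c_\mu|$.

An irreducible representation of $G$ is an irreducible representation of
$G^\circ$ together with an extension of its central character to $Z(G)$.
Hence highest weight theory \cite[Chapter~VI]{BtD} carries over to $G$.
After a choice of positive roots, the irreducible characters are indexed
by the dominant $\lambda\in\Lambda$. They form a basis of $\Z[\Lambda]^W$,
and
\begin{equation}\label{eq:weyl}
 \chi_\lambda=\sum_{w\in W}
 w\Bigl(\frac{e^\lambda}{\prod_{\alpha>0}(1-e^{-\alpha})}\Bigr).
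\end{equation}
If $x=\sum x_\nu\chi_\nu\in\C[\Lambda]^W$, then $x_\nu$ is the coefficient
of $e^\nu$ in $x\prod_{\alpha>0}(1-e^{-\alpha})$. Consequently there is a
constant $C$, independent of $x$, such that
\begin{equation}\label{eq:coefficients}
 \begin{gathered}
 \textstyle\sum_\nu|x_\nu|\le C|x|_1,\quad\text{and}\\
 \text{every $\nu$ with $x_\nu\neq0$ is within distance $C$ of a weight
 of $x$.}
 \end{gathered}
\end{equation}

\subsection{A saddle point estimate}

The next lemma uses the classical saddle point method, familiar from the
study of high convolution powers; compare \cite{OR}.

\begin{lemma}\label{lem:saddle}
Let $q$ be an even, real-valued, real-analytic function near $0\in\R^d$
with $q(x)=\frac12|x|^2+O(|x|^4)$. For every sufficiently small $s>0$
there are $C,c>0$ and $n_0$ such that
\[
 I_n(\xi):=\int_{|x|\le s}e^{-nq(x)+\ii\xi\cdot x}\,dx\ \ge\ -Ce^{-cn}
 \qquad(n\ge n_0,\ \xi\in\R^d).
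\]
\end{lemma}

\begin{proof}
The integral is real because $q$ is even. Take $s$ so small that $q$
extends holomorphically to a neighborhood of
$\{x+\ii y:|x|,|y|\le s\}$, with $\|q''-I\|\le\frac12$ there. Since $q$ is
even, $\psi(y)=-q(\ii y)$ is real. We have
$\nabla q(\ii y)=\ii\nabla\psi(y)$ and $\psi''(y)=q''(\ii y)$, so $\psi$
is convex and $0\le\psi(y)\le|y|^2$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
 q(x+\ii y)=-\psi(y)+\ii\nabla\psi(y)\cdot x+R_y(x),\qquad
 \operatorname{Re}R_y(x)\ge\tfrac14|x|^2,
\end{equation}
where $R_y(x)=\frac12x^{\mathsf T}\psi''(y)x+O(|x|^3)$ uniformly in $y$.

Suppose that $|y|\le s/4$ and $\xi\cdot y\ge0$. By Stokes' theorem we may
shift the ball of integration by $\ii y$, at the cost of an integral over
$\{x+\ii ty:|x|=s,\ 0\le t\le1\}$. On that set
$\operatorname{Re}q\ge s^2/8$ by \eqref{eq:taylor}. Hence, uniformly in
$\xi$ and $y$,
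\[
 I_n(\xi)=J+O(e^{-ns^2/8}),\qquad
 J=e^{-\xi\cdot y}\int_{|x|\le s}e^{-nq(x+\ii y)+\ii\xi\cdot x}\,dx .
\]
By the inverse function theorem there is $0<\tau\le s/4$ such that every
vector of length at most $2\tau$ equals $\nabla\psi(y)$ for some $y$ with
$|y|\le s/4$.

If $|\xi|\ge2\tau n$, take $y=\tau\xi/|\xi|$. Then
$J=O(e^{-2\tau^2n+\tau^2n})$. Otherwise choose $y$ with
$\xi=n\nabla\psi(y)$. Convexity gives $\xi\cdot y\ge0$, and
\[
 J=e^{n\psi(y)-\xi\cdot y}\int_{|x|\le s}e^{-nR_y(x)}\,dx .
\]
Substitute $x=x'/\sqrt n$. The integrand is dominated by $e^{-|x'|^2/4}$,
so $n^{d/2}$ times the last integral converges to
$(2\pi)^{d/2}\det\psi''(y)^{-1/2}$, uniformly for $|y|\le s/4$. Therefore
$\operatorname{Re}J>0$ for all $n$ beyond a threshold independent of
$\xi$.
\end{proof}

\subsection{Peak functions}

A \emph{peak function} on an admissible group $G$ is a real-analytic class
function $f:G\to(0,1]$ with $f(g^{-1})=f(g)$ that takes the value $1$
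exactly at the identity and has negative definite Hessian there.

\begin{proposition}\label{prop:powers}
Let $f$ be a peak function on $G$, and put
$a_n(\chi)=\int_Gf^n\overline\chi\,dg$. These numbers are real. There are
$C,c>0$ and $n_0$ such that
\[
 a_n(\chi)\ge-C\chi(1)e^{-cn}
\]
for all $n\ge n_0$ and all irreducible characters $\chi$. For fixed
$\chi$, the sequence $n^{\dim G/2}a_n(\chi)$ has a positive limit.
\end{proposition}

\begin{proof}
Symmetry under inversion gives $a_n(\chi)=\int f^n\chi\,dg\in\R$. The last
assertion is Laplace's method, and everything is clear if $G$ is finite.

Near the identity, Haar measure in exponential coordinates is a positive
multiple of $j(X)^2dX$, where $j$ is analytic and $j(0)=1$. Kirillov's
character formula \cite[Chapter~8]{BGV}, applied to the irreducible
character $\chi|_{G^\circ}$, says that
\[
 j(X)\chi(\exp X)=\chi(1)\int_{\fg^*}e^{\ii\xi(X)}\,d\mu_\chi(\xi)
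\]
for a probability measure $\mu_\chi$ carried by a coadjoint orbit. (See
\cite{DW} for this way of passing between Fourier analysis on $G$ and on
$\fg$.) Multiply by the same formula for the trivial character. We find
that $j(X)^2\chi(\exp X)/\chi(1)$ is the Fourier transform of the
probability measure $\mu_\chi*\mu_1$.

In suitable linear coordinates on $\fg$, Lemma~\ref{lem:saddle} applies to
$q=-\log(f\circ\exp)$. The image of the ball of radius $s$ contributes to
$a_n(\chi)$ a fixed positive multiple of
\[
 \chi(1)\int I_n(\xi)\,d(\mu_\chi*\mu_1)(\xi)\ge-C\chi(1)e^{-cn}.
\]
On the rest of $G$ we have $\sup f<1$ and $|\chi|\le\chi(1)$.
\end{proof}

\section{Faithful stable characters}\label{sec:characters}

A \emph{system} consists of the following data.
\begin{itemize}
\item Finitely many admissible groups $G_i$, with diagonal subgroups
$T_i$, character groups $\Lambda_i$ and Weyl groups $W_i$.
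\item A $W_i$-invariant inner product on each $\ft_i$ that takes rational
values on the integer lattice $\{X:\exp(2\pi X)=1\}$.
\item Finitely many \emph{arrows}. An arrow from $i$ to $j$ is an
isomorphism $\phi$ from a closed subgroup $S_\phi\subset T_i$ onto a
closed subgroup of $T_j$ whose differential is an isometry.
\end{itemize}
We denote a homomorphism and its differential by the same letter, and the
Lie algebra of $S_\phi$ by $\fs_\phi$. The \emph{rank} of the system is
$\max_i\dim T_i$. A family $x=(x_i)\in\prod_i\C[\Lambda_i]$ is
\emph{stable} if $x_j\circ\phi=x_i|_{S_\phi}$ for every arrow $\phi$ from
$i$ to $j$. A family of representations of the $G_i$ is stable if the
family of its characters is.

\begin{theorem}\label{thm:stable}
Every system has a stable family of faithful representations.
\end{theorem}

The proof is by induction on the rank and occupies this section. In rank
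zero the groups are finite, and we take multiples of their regular
representations that have a common dimension. From now on we fix a system
of positive rank and \emph{assume the theorem for all systems of smaller
rank}.

Adding arrows only strengthens the assertion. We may therefore assume that
the arrows are closed under inversion, that they include all elements of
every $W_i$, and that they include the trivial arrow $\{1\}\to\{1\}$
between any two indices. Then the components $x_i$ of a stable family are
$W_i$-invariant and have a common value $x(1)$ at the identity.

\subsection{Localization at a direction}\label{sec:local}

Fix a unit vector $v$ in one of the $\ft_i$. Let $F$ be the closure of
$\exp(\R v)$, a torus of positive dimension. Let $\Omega$ be the smallest
subset of the disjoint union of the $\ft_i$ that contains $v$ and contains
$\phi u$ whenever $u\in\Omega\cap\fs_\phi$. For $u\in\Omega\cap\ft_i$ we
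write $T_u=T_i$, $\ft_u=\ft_i$ and $\Lambda_u=\Lambda_i$.

\begin{lemma}\label{lem:orbit}
The set $\Omega$ is finite. For each $u\in\Omega$ there is a unique
homomorphism $\theta_u:F\to T_u$ with $\theta_uv=u$, and it is an
isometric embedding. If $u\in\fs_\phi$, then $\theta_u(F)\subset S_\phi$
and $\phi\theta_u=\theta_{\phi u}$.
\end{lemma}

\begin{proof}
Uniqueness holds because $\exp(\R v)$ is dense in $F$. Let $\theta_v$ be
the inclusion. If $\theta_u$ exists and $u\in\fs_\phi$, then
$\theta_u(F)=\overline{\exp(\R u)}\subset S_\phi$, so $\phi\theta_u$
serves as $\theta_{\phi u}$. An isometric homomorphism $F\to T_i$ sends a
basis of the integer lattice of $F$ to lattice vectors of prescribed
lengths. There are only finitely many such maps.
\end{proof}

For $u\in\Omega\cap\ft_i$, let $L_u$ be the centralizer of $u$ in $G_i$.
Centralizers of tori in compact connected groups are connected, so $L_u$
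is admissible with diagonal subgroup $T_u$. Its roots are the roots of
$G_i$ orthogonal to $u$, its Weyl group $W_u$ is the stabilizer of $u$ in
$W_i$, and its center contains $\theta_u(F)$. A family
$(h_u)_{u\in\Omega}$ with $h_u\in\C[\Lambda_u]$ is \emph{locally stable}
if
\[
 h_{\phi u}\circ\phi=h_u|_{S_\phi}\qquad\text{whenever }u\in\fs_\phi .
\]
We use the same term for representations of the $L_u$ whose characters
have this property.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a constant $C_0$ such that, for every $r>0$, there is a
locally stable family of one-dimensional characters $e^{\omega_u}$ of the
$L_u$ with $|\omega_u-ru|\le C_0$ for all $u$.
\item Every family of representations of the $L_u$ is contained in a
locally stable family of representations.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoint $\theta_u^*:\ft_u\to\ff$ is rational with respect to the
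integer lattices, and it vanishes on the coroots of $L_u$. The
abelianization of $L_u$ is the product of a torus and a finite group, and
its Lie algebra is the quotient of $\ft_u$ by the span of these coroots.
Hence, for some integer $N\ge1$, there are homomorphisms $\pi_u:L_u\to F$
with differential $N\theta_u^*$ on $\ft_u$.

Let $u\in\fs_\phi$. For $X\in\fs_\phi$ and $Y\in\ff$ we have
$\ip{\phi X}{\theta_{\phi u}Y}=\ip{X}{\theta_uY}$. So $\pi_{\phi u}\phi$
and $\pi_u$ agree on $S_\phi^\circ$. Raise all the $\pi_u$ to a power
divisible by the order of every $S_\phi/S_\phi^\circ$, and change $N$
accordingly. Then
\begin{equation}\label{eq:pi}
 \pi_{\phi u}\phi=\pi_u|_{S_\phi}\quad(u\in\fs_\phi),\qquad
 \pi_u\theta_u(z)=z^N\quad(z\in F).
\end{equation}

For (a), choose a character $e^\kappa$ of $F$ for which $N\kappa$ is as
close as possible to $rv$, and put $e^{\omega_u}=e^\kappa\circ\pi_u$. This
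family is locally stable by \eqref{eq:pi}. The distance
$|\omega_u-ru|=|\theta_u(N\kappa-rv)|$ is at most the covering radius of a
fixed lattice in $\ff$.

For (b), put $K_u=\ker\pi_u$ and $F[N]=\{z\in F:z^N=1\}$. By
\eqref{eq:pi},
\[
 L_u=K_u\,\theta_u(F),\qquad K_u\cap\theta_u(F)=\theta_u(F[N]).
\]
The group $K_u$ contains $[L_u^\circ,L_u^\circ]$, so it equals
$[L_u^\circ,L_u^\circ](K_u\cap Z(L_u))$ and is admissible. It has diagonal
subgroup $K_u\cap T_u$, of dimension $\dim T_u-\dim F$. Whenever
$u\in\fs_\phi$, the restriction of $\phi$ to $S_\phi\cap K_u$ takes values
in $K_{\phi u}$. With these restrictions as arrows, the groups $K_u$,
$u\in\Omega$, form a system of smaller rank. Let $(\sigma_u)$ be a stable
family of faithful representations for it.

For each character $\zeta$ of $F[N]$, fix an extension $\tilde\zeta$ to
$F$. Extend $\sigma_u$ to $L_u$ by letting $\theta_u(z)$ act as the scalar
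$\tilde\zeta(z)$ on the subspace where $F[N]$ acts by $\zeta$. If
$u\in\fs_\phi$, there is an isomorphism between the representations
$\sigma_u$ and $\sigma_{\phi u}\phi$ of $S_\phi\cap K_u$. It respects these
subspaces because $\phi\theta_u=\theta_{\phi u}$. It therefore intertwines
the actions of $S_\phi=(S_\phi\cap K_u)\theta_u(F)$, and the extended
family is locally stable.

Add the pullback under $\pi_u$ of a fixed faithful representation of $F$.
This gives a locally stable family of faithful representations $\rho_u$ of
the $L_u$. Every irreducible representation of $L_u$ occurs in
$(1\oplus\rho_u\oplus\overline{\rho_u})^{\otimes k}$ for all large $k$
\cite[Chapter~III, \S4]{BtD}. A multiple of such a family proves (b).
\end{proof}

We now pass from locally stable families to stable ones by means of the
sum
\[
 \Tr(h)_i=\sum_{u\in\Omega\cap\ft_i}h_u .
\]
This imitates induction of characters \cite{Segal}. The terms that would
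spoil stability will be killed by an Euler class.

For $u\in\Omega\cap\ft_i$, let $N_u$ be the representation of $L_u$ on the
sum of the root spaces of $G_i$ with $\ip{\alpha}{u}<0$. We claim that
there is a locally stable family of representations $U_u$ of the $L_u$
such that:
\begin{enumerate}[label=(U\arabic*)]
\item every weight $\mu$ of $U_u$ satisfies $\ip{\mu}{u}<0$;
\item $U_u$ contains $N_u$;
\item if $u\in\Omega\cap\ft_i$ and $\phi$ is an arrow starting at $i$ with
$u\notin\fs_\phi$, then some weight of $U_u$ is trivial on $S_\phi$.
\end{enumerate}
Indeed, in the situation of (U3) the image of $u$ in the Lie algebra of
$T_i/S_\phi$ is nonzero. So some character $\mu$ of this quotient has
$\ip{\mu}{u}<0$, and $\mu$ is a weight of some representation of $L_u$.
Lemma~\ref{lem:local}(b) thus gives a locally stable family that contains
the $N_u$ and has all these weights. Keep only the part on which the
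central element $u$ of the Lie algebra acts with eigenvalues in
$\ii\R_{<0}$. An intertwiner for $S_\phi$ respects this part when
$u\in\fs_\phi$, so the family remains locally stable.

Fix such a family. For an integer $M\ge1$ put
\[
 D_{M,u}=\prod_\mu(1-e^{M\mu}),\qquad
 E_{M,u}=\prod_\mu\bigl(1+e^\mu+\dots+e^{(M-1)\mu}\bigr),
\]
where $\mu$ runs through the weights of $U_u$ with multiplicity. These are
symmetric functions of the eigenvalues of $U_u$. Hence the families $D_M$
and $E_M$ are locally stable.

\begin{lemma}\label{lem:transfer}
If $h$ is locally stable, then $\Tr(hD_M)$ is stable.
\end{lemma}

\begin{proof}
Let $\phi$ be an arrow from $i$ to $j$, and let $t\in S_\phi$. By (U3),
only the $u\in\Omega\cap\fs_\phi$ contribute to $\Tr(hD_M)_i(t)$. By (U3)
for $\phi^{-1}$, only the $u'\in\Omega\cap\phi(\fs_\phi)$ contribute to
$\Tr(hD_M)_j(\phi t)$. The map $\phi$ is a bijection between these two
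sets, and corresponding terms are equal by local stability.
\end{proof}

\subsection{Moving negative coefficients inward}

Choose positive roots for each $G_i$. Let $V$ be the real vector space
whose basis consists of the irreducible characters $\chi_\lambda$ of all
the $G_i$. Thus $\lambda$ runs through the disjoint union of the sets of
dominant weights. We order $V$ coefficientwise and put
\[
 \Bigl\|\sum x_\lambda\chi_\lambda\Bigr\|_\eps
 =\sum|x_\lambda|\,e^{\eps|\lambda|}.
\]

\begin{proposition}\label{prop:descent}
For every $\eps>0$ there is $r_0$ with the following property. For each
dominant $\lambda$ with $|\lambda|>r_0$ there are a stable
$b_\lambda\in V$ and an element $y_\lambda\ge0$ of $V$ such that
\[
 b_\lambda\ge\chi_\lambda-y_\lambda,\qquad
 \|y_\lambda\|_\eps\le\|\chi_\lambda\|_\eps,
\]
and $y_\lambda$ involves only characters $\chi_\nu$ with
$|\nu|<|\lambda|$.
\end{proposition}

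\begin{proof}
The set of dominant unit vectors is compact. It therefore suffices to fix
one of them, say $v$, and to find $\eta>0$ such that the conclusion holds
for the dominant $\lambda\in\Lambda_v$ with
\[
 r:=|\lambda|\ \text{ sufficiently large},\qquad|\lambda-rv|\le\eta r .
\]
We use the notation of Section~\ref{sec:local}. The constants $C_1$,
$C_2$, $a$, $c$, $m$, $\delta$ below depend on $v$, but not on $\eta$ or
$\lambda$. The threshold for $r$ may depend on $\eta$. For dominant
$u\in\Omega$, the positive roots of $L_u$ are those inherited from $G_i$,
and we denote the irreducible characters of $L_u$ by $\chi^u_\nu$.

\smallskip\noindent\emph{Step 1: a locally stable character containing
$\chi_\lambda^v$.}
There is a finite set $\Sigma$ of $L_v$-dominant weights such that every
$L_v$-dominant $\nu$ is a sum of $O(1+|\nu|)$ elements of $\Sigma$. To see
this, cover the dominant cone by finitely many simplicial cones spanned by
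dominant weights, and subtract from $\nu$ the integer parts of its
coordinates in one of them. The remainder is dominant and bounded.

By Lemma~\ref{lem:local}(b), fix a locally stable family $(\rho_u)$ such
that $\rho_v$ contains the trivial representation and all irreducible
representations with highest weight in $\Sigma$. Take $\omega_u$ from
Lemma~\ref{lem:local}(a) for the given $r$. The weight $\lambda-\omega_v$
is $L_v$-dominant and has length at most $\eta r+C_0$. So it is the
highest weight of a constituent of $\rho_v^{\otimes k}$ for some
$k=O(1+\eta r)$. The characters $g_u=e^{\omega_u}\chi_{\rho_u}^k$ form a
locally stable family, and $g_v$ contains $\chi^v_\lambda$. For large $r$
we have
\begin{equation}\label{eq:g}
 |g_u|_1\le e^{C_1\eta r},\qquad
 |\mu-ru|\le C_1\eta r\quad\text{for all weights $\mu$ of }g_u .
\end{equation}

\smallskip\noindent\emph{Step 2: the stable element.}
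For an integer $M$ to be chosen, put
\[
 b_\lambda=\Tr(gE_MD_M).
\]
This is stable by Lemma~\ref{lem:transfer}. To expand it in irreducible
characters, split $\Omega\cap\ft_i$ into $W_i$-orbits, and let $u$ be the
dominant element of one orbit. Put
\[
 \Delta_u=\prod_{\ip{\alpha}{u}>0}(1-e^{-\alpha}),\qquad
 P_u=E_{M,u}D_{M,u}\Delta_u .
\]
Both are virtual characters of $L_u$. By local stability under the arrows
in $W_i$, the orbit contributes
\begin{equation}\label{eq:orbit}
 \sum_{w\in W_i/W_u}w\Bigl(\frac{g_uP_u}{\Delta_u}\Bigr)
\end{equation}
to $b_\lambda$. Formula \eqref{eq:weyl}, for $L_u$ and for $G_i$, shows
that
\begin{equation}\label{eq:induction}
 \sum_{w\in W_i/W_u}w\Bigl(\frac{\chi^u_\nu}{\Delta_u}\Bigr)=\chi_\nu
 \qquad\text{if $\nu$ is dominant for }G_i .
\end{equation}

Call $\ip{\mu}{u}$ the \emph{degree} of $e^\mu$. By (U1) there is $c>0$
such that all weights of all $U_u$ have degree at most $-c$. Write
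$P_u=P_u'+P_u''$, where $P'_u$ collects the terms of degree greater than
$-cM$. Both parts are $W_u$-invariant. By (U2) we can write
$U_u=N_u\oplus U_u'$. Since $E_{M,u}=D_{M,u}/D_{1,u}$, we have an identity
of formal series with degrees tending to $-\infty$:
\[
 P_u=D_{M,u}^2\,\frac{\Delta_u}{D_{1,u}}
 =D_{M,u}^2\sum_{l\ge0}\chi_{\operatorname{Sym}^lU'_u}.
\]
All terms of $D_{M,u}^2-1$ have degree at most $-cM$. So $P_u'$ is the
part of degree greater than $-cM$ in the character of the symmetric
algebra of $U_u'$. In particular, \emph{$P'_u$ is the character of a
representation of $L_u$ containing the trivial representation.}
Furthermore, with $m=\max_u\dim U_u$, the definition of $P_u$ gives
\begin{equation}\label{eq:P}
 |P_u|_1\le(4M)^m,\qquad
 |\mu|\le C_2M\quad\text{for all weights $\mu$ of }P_u .
\end{equation}

\smallskip\noindent\emph{Step 3: the choice of parameters.}
Choose $a>0$ such that $\ip{\alpha}{u}\ge a|\alpha|$ for all $u\in\Omega$
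and all roots $\alpha$ with $\ip{\alpha}{u}>0$. Choose first $\delta>0$
and then $\eta>0$ such that
\[
 4C_2\delta\le a,\qquad 2C_2^2\delta\le c,\qquad c\delta\le1,\qquad
 C_1\eta<\min\{a/2,\gamma,\eps\gamma\},
\]
where $\gamma=c\delta/4$. Put $M=\lceil\delta r\rceil$, so that
$\delta r\le M\le2\delta r$ for large $r$.

Suppose that $\chi_\nu^u$ occurs in $g_uP_u'$ or in $g_uP_u''$. By
\eqref{eq:coefficients} and \eqref{eq:g},
\[
 |\nu-(ru+\mu)|\le C_1\eta r+O(1)
\]
for a weight $\mu$ of $P_u'$ or $P_u''$, respectively. Since
$|\mu|\le ar/2$, we get $|\nu-ru|<ar$ for large $r$. So
$\ip{\alpha}{\nu}>0$ whenever $\ip{\alpha}{u}>0$. As $\nu$ is
$L_u$-dominant, it is dominant for $G_i$, and \eqref{eq:induction}
applies.

Summing \eqref{eq:orbit} over all orbits, we obtain $b_\lambda=b'+b''$,
where $b'$ comes from the $P_u'$ and $b''$ from the $P_u''$. Each
$g_uP'_u$ is a character, and $g_vP_v'$ contains $\chi^v_\lambda$. Hence
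$b'\ge\chi_\lambda$.

A weight $\mu$ of $P_u''$ has degree at most $-cM$, so
\[
 |ru+\mu|^2\le r^2-2crM+C_2^2M^2\le r^2-crM\le(1-4\gamma)r^2 .
\]
Thus $|ru+\mu|\le(1-2\gamma)r$. For large $r$, every $\chi_\nu$ occurring
in $b''$ therefore has $|\nu|\le(1-\gamma)r$. Now
\eqref{eq:coefficients}, \eqref{eq:g} and \eqref{eq:P} give
\[
 \|b''\|_\eps=O\bigl(r^me^{C_1\eta r}e^{\eps(1-\gamma)r}\bigr).
\]
Since $C_1\eta<\eps\gamma$, this is at most $e^{\eps r}$ for large $r$.
Take $y_\lambda$ to be the negative part of $b''$.
\end{proof}

\subsection{A stable peak function}

Put $\mathcal A=\prod_i\C[\Lambda_i]$, and let
$\mathcal R\subset\mathcal A$ be the subalgebra of stable families. We
regard $e^\lambda$, $\lambda\in\Lambda_i$, as an element of $\mathcal A$
whose other components vanish.

\begin{lemma}\label{lem:finite}
The $\mathcal R$-module $\mathcal A$ is finitely generated, and
$\mathcal R$ is Noetherian.
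\end{lemma}

\begin{proof}
Let $v\in\ft_i$ be a unit vector, and put
$b=\Tr(e^\omega D_1)\in\mathcal R$ with $\omega$ as in
Lemma~\ref{lem:local}(a). Every $u\ne v$ in $\Omega\cap\ft_i$ has
$\ip{u}{v}<1$. Using (U1), we see that for a fixed, sufficiently large
value of $r$,
\[
 b_i=e^{\omega_v}+\sum_\mu c_\mu e^\mu,\qquad
 \ip{\omega_v}{v}>0,\qquad\ip{\mu}{v}<\ip{\omega_v}{v}
 \ \text{ if }c_\mu\ne0 .
\]
For $\lambda\in\Lambda_i$ this gives
\[
 e^\lambda=b\,e^{\lambda-\omega_v}-\sum_\mu c_\mu e^{\lambda-\omega_v+\mu}.
\]
Each exponent on the right is $\lambda$ plus one of finitely many vectors
that have negative inner product with $v$. So all of them are shorter than
$\lambda$ when $|\lambda|$ is large and $\lambda/|\lambda|$ is close to
$v$. By compactness of the unit spheres and induction on $|\lambda|$, the
$e^\lambda$ with $\lambda$ in some ball generate $\mathcal A$ over
$\mathcal R$. The Artin--Tate lemma \cite[Proposition~7.8]{AM} now shows
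that $\mathcal R$ is a finitely generated $\C$-algebra.
\end{proof}

\begin{proposition}\label{prop:peak}
There is a stable $f\in V$ such that every $f_i$ is a peak function on
$G_i$.
\end{proposition}

\begin{proof}
Let $\mathcal B=\prod_\phi\C[\widehat{S_\phi}]$. Define algebra
homomorphisms $p,p':\mathcal A\to\mathcal B$ by
$p(x)_\phi=x_i|_{S_\phi}$ and $p'(x)_\phi=x_j\circ\phi$, for $\phi$ from
$i$ to $j$. They agree on $\mathcal R$, and each factor of $\mathcal B$ is
a quotient of $\mathcal A$. By Lemma~\ref{lem:finite},
\[
 0\longrightarrow\mathcal R\longrightarrow\mathcal A
 \xrightarrow{\ p-p'\ }\mathcal B
\]
is an exact sequence of finitely generated modules over a Noetherian ring.
It stays exact after completion at the maximal ideal
$\fm=\{x\in\mathcal R:x(1)=0\}$ \cite[Proposition~10.12]{AM}.

The algebra $\mathcal A$ is the coordinate ring of the disjoint union of
the complexifications of the $T_i$. Since it is finite over $\mathcal R$,
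the common zero set $Y$ of $\fm$ in this union is finite, and the
completion $\widehat{\mathcal A}$ is the product of the complete local
rings at the points of $Y$. The completion of $\mathcal B$ has the same
description in terms of the groups $S_\phi$.

The set $Y$ contains the identity of each $T_i$. Let
$\hat h\in\widehat{\mathcal A}$ be the power series $\ip{X}{X}$, in
exponential coordinates, at each identity, and the constant $1$ at all
other points of $Y$. An arrow is injective, also after complexification,
and its differential is an isometry. Therefore $p(\hat h)=p'(\hat h)$, and
so $\hat h\in\widehat{\mathcal R}$. Choose $h\in\mathcal R$ congruent to
$\hat h$ modulo $\fm^3\widehat{\mathcal R}$. Then
\[
 h_i(\exp X)=|X|^2+O(|X|^3)\qquad(X\in\ft_i),
\]
and $h=1$ at the points of $Y$ other than the identities. But $h\in\fm$,
so there are no such points.

Let $x^{(1)},\dots,x^{(l)}$ generate $\fm$. As an algebra of functions on
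the compact groups $T_i$, the ring $\mathcal R$ is closed under complex
conjugation and under composition with inversion. For large $C$, the
stable family
\[
 q=\operatorname{Re}h+C\sum_k|x^{(k)}|^2
\]
is positive away from the identities. At the identities it vanishes and
has positive definite Hessian. Put $f(t)=1-\kappa\,(q(t)+q(t^{-1}))$, with
$\kappa>0$ so small that $f>0$.

Each $f_i$ lies in $\C[\Lambda_i]^{W_i}$, so it extends to a finite linear
combination of characters of $G_i$. The coefficients are real because
$f_i$ is real and invariant under inversion. Every element of $G_i$ is
conjugate into $T_i$, and every element of $\fg_i$ into $\ft_i$. Hence
$f_i$ is a peak function.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $f$ be as in Proposition~\ref{prop:peak}, and write
$f^n=(f^n)^+-(f^n)^-$ for the decomposition into positive and negative
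parts in $V$. By \eqref{eq:coefficients} there is $C_3>0$ such that $f^n$
involves only characters $\chi_\lambda$ with $|\lambda|\le C_3n$. Their
number and their degrees are bounded by a polynomial in $n$. Choose $c>0$
so that Proposition~\ref{prop:powers} holds for every $f_i$, and put
$\eps=c/(2C_3)$. Then
\begin{equation}\label{eq:small}
 \|(f^n)^-\|_\eps=O(e^{-cn/3}).
\end{equation}
Take $r_0$ from Proposition~\ref{prop:descent} for this $\eps$. Enlarge it
so that, for each $i$, the sum of the irreducible representations of $G_i$
with $|\lambda|\le r_0$ is faithful. Note that $r_0$ does not depend on
$n$.

Consider pairs $(x,z)$ of elements of $V$ such that
\begin{equation}\label{eq:pairs}
 x\text{ is stable},\qquad z\ge0,\qquad x\ge(f^n)^+-z,\qquad
 \|z\|_\eps\le\|(f^n)^-\|_\eps .
\end{equation}
We start with the pair $(f^n,(f^n)^-)$. If $z$ has a nonzero coefficient
$z_\lambda$ with $|\lambda|>r_0$, choose one with $|\lambda|$ maximal and
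replace $(x,z)$ by
\[
 \bigl(x+z_\lambda b_\lambda,\ z-z_\lambda\chi_\lambda+z_\lambda y_\lambda\bigr).
\]
This preserves \eqref{eq:pairs}. Since $y_\lambda$ involves only shorter
weights, no $\lambda$ is chosen twice, and the process stops. At that
point $z$ is supported on the weights with $|\lambda|\le r_0$, and its
coefficients are $O(e^{-cn/3})$ by \eqref{eq:small}.

On this finite set of weights, Proposition~\ref{prop:powers} bounds the
coefficients of $f^n$ from below by a fixed negative power of $n$, once
$n$ is large. For large $n$ we thus obtain a stable $x\ge0$ with
$x_\lambda>0$ whenever $|\lambda|\le r_0$.

Expanding in characters of the groups $S_\phi$ shows that stability is a
system of homogeneous linear equations in the $x_\lambda$ with integer
coefficients. We may therefore replace $x$ by a nearby rational solution
with the same support and clear denominators. The result is the family of
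characters of a stable family of faithful representations.
\end{proof}

\section{Invariant metrics and compact amalgams}\label{sec:amalgams}

To apply Theorem~\ref{thm:stable} to an arbitrary compact Lie group $G$,
we embed $G$ in special unitary groups without losing the metric. The
\emph{trace form} of a representation $\rho$ is
$Q_\rho(X,Y)=-\tr(\rho(X)\rho(Y))$. It is $\Ad(G)$-invariant and positive
semidefinite, and it is definite if $\rho$ is faithful. If
$\exp(2\pi X)=1$, then $Q_\rho(X,X)$ is an integer.

\begin{lemma}\label{lem:forms}
Let $Q$ be an invariant metric on $G$, and let $\phi_1,\dots,\phi_\ell$ be
as in Proposition~C. Then $Q=\sum_js_jQ_{\sigma_j}$ for finitely many
numbers $s_j>0$ and embeddings $\sigma_j:G\to\SU(m_j)$, $m_j\ge2$, such
that every $\phi_k$ is isometric for every $Q_{\sigma_j}$.
\end{lemma}

\begin{proof}
Choose a nonzero faithful representation $\rho_0$ and $t_0>0$ such that
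$Q'=Q-t_0Q_{\rho_0}$ is positive definite. The center and the simple
ideals of $\fg$ are mutually orthogonal for $Q'$. On a simple ideal, $Q'$
is a positive multiple of the trace form of the adjoint action of
$G^\circ$ on that ideal. On the center, the trace forms of the
one-dimensional characters of $G^\circ$ generate a convex cone that is
dense in the cone of positive semidefinite forms. It therefore contains
all positive definite forms. Thus $Q'$ is a positive combination of trace
forms of representations of $G^\circ$.

Inducing a representation from $G^\circ$ to $G$ replaces its trace form by
the sum of its translates under $G/G^\circ$. Since $Q'$ is
$\Ad(G)$-invariant, we obtain $Q=\sum_{l=0}^pt_lQ_{\rho_l}$, with
representations $\rho_l$ of $G$ and all $t_l>0$.

Every element of $\fh_k$ lies in the Lie algebra of a torus of $H_k$. So a
quadratic form on $\fh_k$ is zero if it vanishes at all $X$ with
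$\exp(2\pi X)=1$. Hence the vectors $(t'_l)$ for which all $\phi_k$
preserve $\sum t'_lQ_{\rho_l}$ form a subspace of $\R^{p+1}$ defined by
equations with integer coefficients. The vector $(t_l)$ lies in this
subspace and has positive entries. It is therefore a positive combination
of vectors $(n_l)$ in the subspace whose entries are positive integers.
For each of them, $\rho=\bigoplus_ln_l\rho_l$ is faithful, and
$\rho\oplus\overline\rho$ has determinant one and trace form $2Q_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition C]
Each $H_k$ has finitely many closed abelian subgroups whose conjugates
cover it. Indeed, every element of a compact Lie group lies in a Cartan
subgroup in the sense of Segal, these subgroups are abelian, and they form
finitely many conjugacy classes; see \cite[\S1]{Segal} or
\cite[Chapter~IV, \S4]{BtD}.

Fix $j$, and regard $G$ as a subgroup of $\SU(m_j)$ by means of the
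embedding $\sigma_j$ of Lemma~\ref{lem:forms}. Let $T$ be the diagonal
torus of $\SU(m_j)$, with the inner product $-\tr(XY)$. For each $k$ and
each of the chosen abelian subgroups $S\subset H_k$, pick
$x,y\in\SU(m_j)$ such that $xSx^{-1}$ and $y\phi_k(S)y^{-1}$ lie in $T$.
The maps
\[
 xsx^{-1}\longmapsto y\phi_k(s)y^{-1}\qquad(s\in S)
\]
are isometric, so they are the arrows of a system with the single group
$\SU(m_j)$. Theorem~\ref{thm:stable} gives a faithful stable
representation $\Phi_j:\SU(m_j)\to\U(d_j)$.

The representations $\Phi_j|_{H_k}$ and $\Phi_j\phi_k$ of $H_k$ have the
same character on each $S$, hence on all of $H_k$. They are therefore
conjugate in $\U(d_j)$. It follows that the embedding
\[
 (\Phi_j\sigma_j)_j:G\longrightarrow K=\prod_j\U(d_j)
\]
turns every $\phi_k$ into a conjugation. Since $\mathfrak{su}(m_j)$ is
simple, $Q_{\Phi_j\sigma_j}=c_jQ_{\sigma_j}$ for some $c_j>0$. Give the
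$j$-th factor of $K$ the metric $-(s_j/c_j)\tr(XY)$. The metric induced on
$G$ is then $\sum_js_jQ_{\sigma_j}=Q$.
\end{proof}

The passage to the whole amalgamated free product needs no Lie hypothesis.
As in \cite[Theorem~2.1]{DT}, we deform one factor and compute a leading
coefficient.

\begin{proposition}\label{prop:free}
If embeddings $H\hookrightarrow A$ and $H\hookrightarrow B$ of compact
groups have a compact amalgam, then $A*_HB$ has an injective homomorphism
into a compact group that is continuous on $A$ and on $B$.
\end{proposition}

\begin{proof}
Regard $A$, $B$ and $H$ as subgroups of an amalgam $K$. By taking a
product, it suffices to show that each $w\ne1$ in $A*_HB$ survives in some
finite-dimensional unitary representation that is continuous on $A$ and
$B$. If $w$ is conjugate into $A$ or $B$, a representation of $K$ does
this. Otherwise we may assume after conjugation that
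$w=a_1b_1\cdots a_nb_n$, with $n\ge1$, $a_j\in A\setminus H$ and
$b_j\in B\setminus H$.

By the Peter--Weyl theorem for $K/H$, some representation of $K$ has an
$H$-fixed unit vector $x$ that is moved by all the $a_j$ and $b_j$. Then
$\psi(g)=\ip{gx}{x}$ differs from $1$ at these elements. Add a trivial
summand. For $0<s<1$, let $P$ be the orthogonal projection onto the line
through $\sqrt s\,x\oplus\sqrt{1-s}$. It commutes with $H$, and
$PgP=\psi_s(g)P$, where $\psi_s=1+s(\psi-1)$.

For $z\in S^1$, conjugate the action of $B$ by the unitary operator
$zP+1-P$, and leave the action of $A$ unchanged. This defines a
representation of $A*_HB$. The trace of $w$ in it is a Laurent polynomial
in $z$. With $a_{n+1}=a_1$, the coefficient of $z^n$ is
\[
 \tr\prod_{j=1}^n\bigl(a_jPb_j(1-P)\bigr)
 =\prod_{j=1}^n\bigl(\psi_s(b_ja_{j+1})-\psi_s(b_j)\psi_s(a_{j+1})\bigr).
\]
The $j$-th factor on the right is a quadratic polynomial in $s$ with
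leading coefficient $-(\psi(b_j)-1)(\psi(a_{j+1})-1)\ne0$. So for suitable
$s$ the trace of $w$ is not constant in $z$, and $w$ acts nontrivially for
some $z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (ii), and give $G=A\times B$ the product metric. The isomorphism
$(\iota_A(h),1)\mapsto(1,\iota_B(h))$ is isometric. By Proposition~C it
becomes a conjugation in a finite product $K$ of unitary groups, which has
an invariant metric inducing the given ones. After conjugating the
embedding of $A$ by the corresponding element, we obtain isometric
embeddings of $A$ and $B$ into $K$ that agree on $H$. This proves the last
assertion of the theorem. A block diagonal embedding $K\subset\U(d)$ gives
(iii), which implies (i).

Assume (i), and let $K$ be a compact amalgam. Closed subgroups of a
compact Lie group satisfy the descending chain condition. By the
Peter--Weyl theorem, some representation of $K$ is therefore faithful on
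both $A$ and $B$. Its trace forms on $A$ and $B$ satisfy (ii). Finally,
(iv) implies (i), and Proposition~\ref{prop:free} is the converse.
\end{proof}

\section{Amalgamation bases and a further question}\label{sec:bases}

Theorem~A yields a criterion for arbitrary compact groups, by the method
of Bergman's reduction to Lie groups \cite[Section~1]{Bergman}. Given
embeddings of $H$ into $A$ and $B$, call representations $\alpha$ of $A$
and $\beta$ of $B$ \emph{compatible} if their restrictions to $H$ have the
same kernel $N$, and their trace forms on the Lie algebra of $H/N$ are
positive multiples of each other.

\begin{corollary}\label{cor:general}
Embeddings $H\hookrightarrow A$ and $H\hookrightarrow B$ of compact groups
have a compact amalgam if and only if the representations that belong to
compatible pairs separate the points of $A$ and the points of $B$.
\end{corollary}

\begin{proof}
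Each representation of a compact amalgam restricts to a compatible pair,
which proves necessity. Conversely, for each compatible pair
$(\alpha,\beta)$, Theorem~A gives an amalgam of the Lie groups $\alpha(A)$
and $\beta(B)$ over $H/N$. The product of these amalgams is an amalgam of
$A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $H$ is a Lie group and that $\fh$ is zero or
irreducible. Two invariant inner products on $\fh$ differ by a
self-adjoint operator commuting with $\Ad(H)$, so they are proportional.
Hence any representations of $A$ and $B$ that are faithful on $H$ are
compatible. Such representations exist by the Peter--Weyl theorem and the
descending chain condition in $H$. They separate points, since we may add
arbitrary summands to them. By Corollary~\ref{cor:general}, $H$ is a
compact amalgamation base.

Suppose next that $H$ is a Lie group and that $\fh$ has a proper nonzero
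invariant subspace. Then $H$ has two invariant metrics that are not
proportional. By Lemma~\ref{lem:forms} with $\ell=0$, it has embeddings
into groups $\SU(m)$ and $\SU(m')$ whose trace forms are not proportional.
The invariant metric on a special unitary group is unique up to scale, so
condition (ii) of Theorem~A fails for these embeddings.

Finally, suppose that $H$ is not a Lie group. Let $\mathcal N$ be the set
of kernels of representations of $H$. Choose a family
$(N_\xi)_{\xi<\kappa}$ in $\mathcal N$ with trivial intersection, where
the cardinal $\kappa$ is as small as possible. It is infinite. For
$N\in\mathcal N$, let $h(N)$ be the least ordinal $\beta$ with
$\bigcap_{\xi<\beta}N_\xi\subset N$. Since $H/N$ has no small subgroups,
compactness shows that $N$ contains a finite intersection of the $N_\xi$.
Thus $h(N)<\kappa$. We have $h(N\cap N')=\max\{h(N),h(N')\}$, and $h$ is
unbounded in $\kappa$ by the minimality of $\kappa$.

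So $h(\mathcal N)$ is a well-ordered set with no largest element. Split it
into its elements in even and in odd position, and let $\mathcal N_0$ and
$\mathcal N_1$ be the preimages of the two parts. These families are
disjoint and closed under pairwise intersections. Every $N\in\mathcal N$
contains a member of each, so both have trivial intersection.

For each $N$, embed $H/N$ in a projective unitary group
$P_N=\mathrm{PU}(d_N)$ with $d_N\ge2$. This gives embeddings
\[
 H\hookrightarrow A_e=\prod_{N\in\mathcal N_e}P_N\qquad(e=0,1).
\]
A representation of $A_e$ factors through a finite subproduct. Its kernel
is a subproduct, because the $P_N$ are nonabelian simple groups. So its
kernel on $H$ is either $H$ or a member of $\mathcal N_e$. Since
$\mathcal N_0$ and $\mathcal N_1$ are disjoint, every representation of a
compact amalgam of $A_0$ and $A_1$ would be trivial on $H$. By the
Peter--Weyl theorem, no such amalgam exists.
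\end{proof}

Theorems~A and~B leave a quantitative problem. Each step of our induction
passes to high tensor powers, and we have not estimated the constants.
\begin{quote}
Given embeddings of $\SU(n)$ into $\SU(m)$ and $\SU(m')$, how large is the
least $d$ for which $\U(d)$ is an amalgam?
\end{quote}
There are only finitely many such embeddings up to conjugacy, so Theorem~A
shows that $d$ is bounded in terms of $m$ and $m'$. We do not know the
order of growth of this bound.

\end{document}
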